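\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\cwd}{\operatorname{cwd}}
\newcommand{\rwd}{\operatorname{rwd}}
\newcommand{\lcw}{\operatorname{lcw}}

\title{Minimal hereditary classes of unbounded clique-width are universal for first-order transductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall and Cocks associated a hereditary class $\GGG^\alpha$ with each infinite word $\alpha$ over $\{0,1,2,3\}$, and used these to obtain uncountably many minimal classes of unbounded clique-width. We determine exactly when one of these classes is a first-order transduction of another. We deduce that the transduction quasi-order on \emph{all} graph classes embeds in its restriction to the minimal classes $\GGG^\alpha$. In particular, there are continuum many minimal classes none of which is a transduction of another.

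We also prove a linear grid theorem: the rank-width, clique-width and linear clique-width of a graph in $\GGG^\alpha$ are determined, up to an absolute constant factor, by the induced rectangles it contains. From this we find all minimal classes inside the union of the classes $\GGG^\alpha$, and correct the characterisation of the words that define minimal classes.
\end{abstract}

\section{Introduction}

Problems expressible in MSO$_1$ logic can be solved efficiently on graphs of bounded clique-width~\cite{cmr}, and this has prompted a search for the minimal classes in which clique-width is unbounded. In neighbouring settings the list of minimal classes is very short. Among classes closed under vertex-minors there is only the class of circle graphs~\cite{gkmw}, and Hajebi~\cite{hajebi} has recently shown that just two hereditary classes are minimal of unbounded treewidth.

For clique-width and hereditary classes, the first minimal classes were found by Lozin~\cite{lozin}, and infinitely many by Collins, Foniok, Korpelainen, Lozin and Zamaraev~\cite{collins}. Extending the latter construction, Brignall and Cocks~\cite{bc} defined a class $\GGG^\alpha$ for every infinite word $\alpha$ over $\{0,1,2,3\}$. They proved that it has unbounded clique-width when $\alpha$ has infinitely many non-zero letters, and that it is minimal when $\alpha$ lies in a set $\Gamma$ of recurrent words. Sturmian words then give uncountably many minimal classes. Their later framework~\cite{bc2} allows additional edges, called bonds, and also covers linear clique-width.

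These results distinguish classes only as sets of graphs. They leave open the possibility that the classes are all encodings of a few basic ones. The usual notion of encoding is the \emph{first-order transduction} (see Braunfeld, Ne\v{s}et\v{r}il, Ossona de Mendez and Siebertz~\cite{bnos}), and we write $\CCC\sqsubseteq\DDD$ when $\CCC$ is a transduction of $\DDD$. There is some evidence for such a collapse. Dawar and Sankaran~\cite{ds} showed that the minimal classes of~\cite{collins} all interpret grids in the stronger logic MSO, and we will see that the Sturmian classes are all first-order transductions of one another. Nevertheless, the minimal classes turn out to be as varied as they could possibly be.

In the following statement, $H^u(k)$ is the rectangle with $k$ rows defined by a finite word $u$, and the weight of $u$ is its number of non-zero letters. If $\alpha$ begins with $0^a\,23\,0^{a+1}$ or $0^a\,32\,0^{a+1}$ for some $a\ge0$, then $\alpha^\flat$ is obtained by deleting its first $a+1$ letters. Otherwise $\alpha^\flat=\alpha$.

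\begin{thm}\label{thm-main}
Let $\alpha$ and $\beta$ range over the infinite words on $\{0,1,2,3\}$.
\begin{enumerate}[(a)]
\item For $G\in\GGG^\alpha$, let $g(G)$ be the largest $k$ such that $G$ contains an induced $H^u(k)$ for some word $u$ of weight $k$. Then (Theorem~\ref{thm-grid})
\[\lfloor g(G)/9\rfloor\le\rwd(G)\le\cwd(G)\le\lcw(G)\le52\,(g(G)+1).\]
\item The minimal hereditary classes of unbounded clique-width contained in $\bigcup_\alpha\GGG^\alpha$ are exactly the classes $\GGG^\gamma$ with $\gamma\in\Gamma$. The class $\GGG^\alpha$ is one of them if and only if $\alpha^\flat\in\Gamma$ (Theorem~\ref{thm-minimal}).
\item $\GGG^\alpha\sqsubseteq\GGG^\beta$ if and only if, for some constant $c$, every prefix of $\alpha$ has a $c$-simulation in $\beta$. This is a condition on the positions of the letters, given in Section~\ref{sec-trans} (Theorem~\ref{thm-trans}).
\item To every class $\CCC$ of finite graphs one can assign a word $\gamma(\CCC)\in\Gamma$ over $\{0,2\}$ so that, for all classes $\CCC$ and $\DDD$,
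\[\CCC\sqsubseteq\DDD\quad\Longleftrightarrow\quad\GGG^{\gamma(\CCC)}\sqsubseteq\GGG^{\gamma(\DDD)}.\]
Moreover, there are continuum many minimal classes that are pairwise incomparable under $\sqsubseteq$ (Theorem~\ref{thm-universal}).
\end{enumerate}
\end{thm}

Part~(a) implies both the unboundedness and the minimality results of~\cite{bc}, with bounds of the correct order. Linear lower bounds on clique-width were known for words over $\{2,3\}$, but the argument in~\cite{bc} for words that mix these letters with $0$ and $1$ uses exponentially many rows. The upper bound there, for graphs omitting a $k\times k$ rectangle whose word recurs within weight $W$, has order $k^2(k+W)$. Ours has order $k+W$. We also extend part~(a) to the framework of~\cite{bc2}, where the lower bounds came from Ramsey theory.

Part~(b) corrects~\cite[Theorem~1.1(d)]{bc}, which states that $\GGG^\alpha$ is minimal only if $\alpha\in\Gamma$. The word $3202020\cdots$ is not recurrent, but it defines the same class as $202020\cdots$. Our result shows that all exceptions are of this kind.

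After the definitions in Section~\ref{sec-prelim}, we prove part~(a) in Section~\ref{sec-grid} and part~(b) in Section~\ref{sec-minimal}. Section~\ref{sec-trans} contains the proof of part~(c), from which we derive part~(d) in Section~\ref{sec-universal}.

\section{Preliminaries}\label{sec-prelim}

Graphs are simple, and one graph \emph{contains} another if it does so as an induced subgraph. A hereditary class is \emph{minimal} if it has unbounded clique-width but none of its proper hereditary subclasses does. We write $[n]=\{1,\dots,n\}$, and take all ranks over the field with two elements.

\subsection{Words and their graph classes}

Words are over $\{0,1,2,3\}$, and we call $2$ and $3$ the \emph{chain letters}. A \emph{factor} is a finite block of consecutive letters, and $|u|_1$ denotes the weight of $u$. An infinite word $\gamma$ lies in $\Gamma$ if it has infinite weight and, for each factor $u$, there is a $W$ such that every factor of weight at least $W$ contains $u$. This is a restatement of the definition in~\cite{bc}.

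For an infinite word $\alpha$, the graph $\PPP^\alpha$ has vertices $v_{i,j}$ with $i,j\in\NN$. Here $i$ is the row, counted downwards, and $j$ is the column. We write $C_j$ for the $j$-th column. All edges join consecutive columns, and $v_{i,j}$ is adjacent to $v_{i',j+1}$ when
\[i=i',\qquad i\ne i',\qquad i\le i',\qquad i\ge i',\]
according as $\alpha_j$ is $0$, $1$, $2$ or $3$. The bipartite graph between $C_j$ and $C_{j+1}$ is \emph{link $j$}. The class $\GGG^\alpha$ consists of the finite induced subgraphs of $\PPP^\alpha$.

A finite word $u$ of length $n-1$ defines $\PPP^u$ and $\GGG^u$ in the same way, with $n$ columns. The \emph{rectangle} $H^u(m)$ is induced by any $m$ rows of $\PPP^u$.

\begin{obs}\label{obs-rank}
The following hold in $H^u(m)$.
\begin{enumerate}[(a)]
\item The matrix of link $j$, restricted to any $d$ rows of the rectangle, has rank $d$ if $u_j\ne1$, and rank at least $d-1$ if $u_j=1$.
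\item Two distinct rows are joined by at least one edge in each non-zero link. Any submatrix of the adjacency matrix between these rows that includes $d$ edges has rank at least $d/2$.
\end{enumerate}
\end{obs}

Indeed, the matrix in (a) is unitriangular or the complement of an identity matrix. In (b) the edges form a union of disjoint paths, and the rank of the biadjacency matrix of a forest is its matching number.

\subsection{Width parameters}

The \emph{rank-width} $\rwd(G)$ is the least $r$ for which $V(G)$ is the set of leaves of a subcubic tree such that, for the bipartition given by any edge of the tree, the adjacency matrix between the two sides has rank at most $r$. We write $\cwd$ for clique-width and $\lcw$ for linear clique-width, and need just two standard facts about them.

First, $\rwd(G)\le\cwd(G)\le\lcw(G)$; see Oum and Seymour~\cite{os}. Second, call two vertices of $A\subseteq V(G)$ \emph{similar} if they have the same neighbours outside $A$, and let $\mu(A)$ be the number of similarity classes. If $V(G)$ has an ordering with $\mu(A)\le\ell$ for every initial segment $A$, then $\lcw(G)\le\ell+1$. For this, keep one label for each class and a spare label for the next vertex.

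\subsection{Transductions}

A \emph{transduction} $\TT$ is specified by an integer $\kappa$, a finite set of colours, and a symmetric first-order formula $\varphi(x,y)$ about coloured graphs. Given $G$, take $\kappa$ copies of $G$, make the $\kappa$ \emph{clones} of each vertex pairwise adjacent, and colour the result arbitrarily. Call this coloured graph $\widehat G$. The set $\TT(G)$ consists of the graphs defined by $\varphi$ on subsets of $V(\widehat G)$, over all colourings.

We write $\CCC\sqsubseteq\DDD$ if $\CCC\subseteq\TT(\DDD)$ for some $\TT$. The outputs of a composition, or of a union, of two transductions are among the outputs of a single transduction. In particular $\sqsubseteq$ is a quasi-order; see~\cite{bnos}.

We use Gaifman's locality theorem~\cite{gaifman} and the Feferman--Vaught theorem~\cite{fv} in the following standard form (compare the preliminaries of~\cite{bnos}).

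\begin{lemma}\label{lem-local}
For every formula $\varphi(x,y)$ there are positive integers $r,q$ and a finite set $\Psi$ of formulas such that the following hold in every coloured graph $\widehat G$.
\begin{enumerate}[(a)]
\item There is a $\psi\in\Psi$ such that $\widehat G\models\varphi(x,y)$ if and only if $\widehat G[U]\models\psi(x,y)$, whenever $U$ includes the balls of radius $r$ about $x$ and $y$.
\item There is a map $\tau:V(\widehat G)\to[q]$ such that, for $x$ and $y$ at distance more than $r$, the truth of $\varphi(x,y)$ depends only on $(\tau(x),\tau(y))$.
\item For $\psi\in\Psi$ and $A\subseteq V(\widehat G)$, the number of distinct rows in the truth table of $\psi(x,y)$, with $x\in A$ and $y\notin A$, is bounded in terms of $\varphi$ and $\mu(A)$.
\end{enumerate}
\end{lemma}

Part (c) is the Feferman--Vaught theorem for disjoint unions, applied after the edges leaving $A$ have been recorded by boundedly many new colours.

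\section{A linear grid theorem}\label{sec-grid}

\subsection{Rectangles have large rank-width}

\begin{lemma}\label{lem-lower}
If $m\ge9r$ and $|u|_1\ge2r$, then $\rwd(H^u(m))\ge r$.
\end{lemma}

\begin{proof}
We may assume that $m=9r>0$ and $|u|_1=2r$. Every subcubic tree whose leaves are the vertices has an edge giving a bipartition with at least $3r$ vertices of $C_1$ on each side. If both sides include a whole row, then this bipartition has rank at least $r$ by Observation~\ref{obs-rank}(b).

Otherwise, let $A$ be a side that includes no whole row. In each of $3r$ rows $t$ that begin in $A$, choose $j_t$ with $x_t=v_{t,j_t}\in A$ and $y_t=v_{t,j_t+1}\notin A$. If $x_s$ is adjacent to $y_t$, then $j_t\in\{j_s,j_s-2\}$. So the matrix between the $x_t$ and the $y_t$ is block triangular when we group the indices by $j_t$. By Observation~\ref{obs-rank}(a), at most $2r$ diagonal blocks are singular, and each of these has nullity one. The rank is therefore at least $3r-2r=r$.
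\end{proof}

\subsection{Small cuts from Menger's Theorem}

Fix $\alpha$ and a set $X$ of vertices in the first $N$ rows and columns of $\PPP^\alpha$. A \emph{window} is an interval $[a,b]$ of columns, and its weight is that of $u=\alpha_a\cdots\alpha_{b-1}$. We say that $X$ \emph{crosses it $k$ times} if $X$ includes a copy of $H^u(k)$ whose columns lie in $C_a,\dots,C_b$ respectively.

The idea of cutting a window by Menger's Theorem is due to Lozin~\cite{lozin} and is also used in~\cite{bc}. Our saving comes from bounding the whole cut at once, instead of bounding its contribution to each column separately.

Define a digraph $D$ whose nodes are the vertices of $X$ together with new nodes $z_{i,j}$ for $i\in[N]$ and $j\in[N-1]$. Place $z_{i,j}$ in row $i$, midway between columns $j$ and $j+1$. The nodes $z_{1,j},\dots,z_{N,j}$ form \emph{line $j$}. There are two kinds of arc.
\begin{description}
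\item[Horizontal] The arcs $v_{i,j}\to z_{i,j}$ and $z_{i,j}\to v_{i,j+1}$, whenever their ends exist.
\item[Vertical] The arcs $z_{i,j}\to z_{i+1,j}$ if $\alpha_j=2$, and $z_{i+1,j}\to z_{i,j}$ if $\alpha_j=3$.
\end{description}
For a set $A$ of nodes, $\partial A$ is the set of arcs with exactly one end in $A$, regardless of direction.

\begin{lemma}\label{lem-cut}
Suppose that $a<b$, that $[a,b]$ has weight at most $k$, and that $X$ does not cross it $k$ times. Then there is a set $A$ of nodes with $|\partial A|\le5k-3$ which includes every node in or to the left of $C_a$, and no node to the right of $C_b$.
\end{lemma}

\begin{proof}
Suppose there are $k$ disjoint directed paths from $C_a$ to $C_b$. Each has one vertex in every column of the window, and keeps its row across links of types $0$ and $1$. On the line of a chain link the paths occupy disjoint intervals. Hence they can be numbered consistently from top to bottom. If $\alpha_j=2$, each path enters its interval at the top and leaves it at the bottom, so the vertex of path $s$ in $C_j$ is adjacent to the vertex of path $t$ in $C_{j+1}$ exactly when $s\le t$. The case $\alpha_j=3$ is symmetric. Thus $X$ crosses the window $k$ times, a contradiction.

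By Menger's Theorem, some set $S$ of at most $k-1$ nodes meets every directed path from $C_a$ to $C_b$. Let $R$ be the set of nodes reached from $X\cap C_a$ by a directed path that avoids $S$, except possibly at its last node. Then $X\cap C_a\subseteq R$, no node of $R$ lies to the right of $C_b$, and every arc leaving $R$ has its tail in $S$. Let $A$ consist of the nodes to the left of $C_a$, the nodes of $R$, and all nodes that lie to the left of a node of $R$ in the same row.

A horizontal arc in $\partial A$ leaves $R$, so there are at most $|S|$ of these.

Now consider the line of a chain link $j$ in the window, and suppose it has $s_j$ nodes in $S$. On this line $R$ forms at most $s_j+1$ maximal intervals, since all but one of them must end in $S$. We claim that every maximal interval of $A$ on the line meets $R$. If $z_{i,j}\in A$, then some directed path within $R$ runs from $C_a$ to a node of row $i$ on or to the right of the line. This path meets the line at some node $z_{i',j}$. From there on it never moves left, and it visits every row between $i'$ and $i$. So all nodes of the line between $z_{i',j}$ and $z_{i,j}$ are in $A$, proving the claim.

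The line therefore has at most $2(s_j+1)$ vertical arcs in $\partial A$. Lines outside the window have none. In total, $|\partial A|\le3|S|+2k\le5k-3$.
\end{proof}

\begin{lemma}\label{lem-order}
Let $k\ge1$ and $1=a_0<\dots<a_s\le a_{s+1}=N$. Suppose that each window $[a_{i-1},a_i]$ has weight at most $k$, and that $X$ crosses none of the first $s$ windows $k$ times. Then $X$ has an ordering in which every initial segment $Y$ has the following properties.
\begin{enumerate}[(a)]
\item For some union $J$ of at most two consecutive windows, $Y$ includes all vertices of $X$ to the left of $J$ and none to the right.
\item The vertices of $Y$ with a neighbour in $X\setminus Y$ can be partitioned into at most $52k-2$ sets, each consisting of similar vertices from a single column.
\end{enumerate}
In particular, $\lcw(\PPP^\alpha[X])\le52k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem-cut} gives sets $A_1\subseteq\dots\subseteq A_s$ for the first $s$ windows. Put $A_0=\emptyset$ and $A_{s+1}=V(D)$. List the sets $A_{i+1}\setminus A_i$ in turn, each row by row and from left to right within a row. Restrict this ordering to $X$.

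Let $A$ be an initial segment of the nodes with $A_i\subseteq A\subseteq A_{i+1}$, and let $Y=A\cap X$. Property (a) holds with $J=[a_{i-1},a_{i+1}]$, where $a_{-1}=1$. An arc of $\partial A$ lies in $\partial A_i$, lies in $\partial A_{i+1}$, or has both ends in $A_{i+1}\setminus A_i$. At most $2k$ vertical arcs and one horizontal arc are of the last kind. Hence $e=|\partial A|$ is at most $12k-5$. Write $e=\sum_je_j$, where $e_j$ counts the arcs of $\partial A$ that meet line $j$.

Consider the vertices of $Y$ in one column of link $j$, and their neighbours in $X\setminus Y$ across this link. If $\alpha_j\in\{0,1\}$, at most $e_j$ of them have a vertex of $X\setminus Y$ opposite them in the same row, and the rest all have the same such neighbours.

If $\alpha_j$ is a chain letter, suppose that two consecutive ones are distinguished by some $y\in X\setminus Y$ across the link. The one adjacent to $y$ is joined to $y$ by a path of $D$ through line $j$. This path contains an arc of $\partial A$, stays between the rows of the two vertices, and avoids the row of the one not adjacent to $y$. The adjacent vertex is always the upper one or always the lower one, so different consecutive pairs give disjoint paths. Thus the link divides these vertices into at most $e_j+1$ intervals.

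It follows that $Y\cap C_j$ meets at most $1+e_{j-1}+e_j$ similarity classes. Edges between $Y$ and $X\setminus Y$ occur in at most $2k+1$ non-zero links and at most $e$ links of type $0$, so they involve at most $2(e+2k+1)$ columns. The number of sets needed in (b) is therefore at most $2(e+2k+1)+2e\le52k-2$. The remaining vertices of $Y$ are all similar, so $\mu(Y)\le52k-1$.
\end{proof}

\begin{thm}\label{thm-grid}
For every word $\alpha$ and every $G\in\GGG^\alpha$,
\[\lfloor g(G)/9\rfloor\le\rwd(G)\le\cwd(G)\le\lcw(G)\le52\,(g(G)+1).\]
\end{thm}

\begin{proof}
The first inequality is Lemma~\ref{lem-lower}. For the last, let $k=g(G)+1$ and embed $G$ in $\PPP^\alpha$. From left to right, choose windows of weight exactly $k$ until the remaining weight is less than $k$. Now apply Lemma~\ref{lem-order}.
\end{proof}

The same choice of windows, with other values of $k$, gives the upper bounds in the next result.

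\begin{cor}\label{cor-grid}
\leavevmode
\begin{enumerate}[(a)]
\item If $\ell=\min\{m,|u|_1\}$, then all three widths of $H^u(m)$ lie between $\lfloor\ell/9\rfloor$ and $52(\ell+1)$.
\item If every factor of $\alpha$ of weight $W$ contains $u$, then every $H^u(k)$-free graph in $\GGG^\alpha$ has linear clique-width at most $52\max\{k,W\}$.
\end{enumerate}
\end{cor}

In particular we recover two results of~\cite{bc}: $\GGG^\alpha$ has unbounded clique-width exactly when $\alpha$ has infinite weight, and $\GGG^\gamma$ is minimal for every $\gamma\in\Gamma$.

\subsection{Grids with bonds}

This subsection is not used later. Let $\alpha$ be an infinite word over $\{0,2,3\}$, and let $B$ be a symmetric binary matrix indexed by $\NN$. Form $\PPP^{\alpha,B}$ from $\PPP^\alpha$ by complementing the adjacency between distinct vertices of $C_j$ and $C_l$ whenever $B_{jl}=1$. Every grid in the framework of~\cite{bc2} has this form.

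As in the minimality theorem of that paper, we assume that the bonds make boundedly many distinctions across any vertical line. That is, for some $M$, every submatrix $B[\le j,>j]$ has at most $M$ distinct rows and at most $M$ distinct columns. For a window $I$, let $\rho(I)$ be the rank of the adjacency matrix between two rows of $\PPP^{\alpha,B}$, restricted to $I$. Let $g_B(G)$ be the largest $k$ such that $G$ contains the graph induced by $k$ rows of some window $I$ with $\rho(I)\ge k$.

\begin{thm}\label{thm-bonds}
There is a constant $c_M$, depending only on $M$, such that every finite induced subgraph $G$ of $\PPP^{\alpha,B}$ satisfies
\[\lfloor(g_B(G)-9)/12\rfloor\le\rwd(G)\le\lcw(G)\le c_M\,(g_B(G)+1).\]
\end{thm}

\begin{proof}
Let $I$ have weight $w$, and let $Q$ be its two-row matrix. Then $Q$ differs from $B[I,I]$ in $w$ entries, and $Q+Q^{\mathsf T}$ is the adjacency matrix of a union of paths with $w$ edges, which has rank at least $w$. So $w\le2\rho(I)$, and $B[I,I]$ has rank at most $3\rho(I)$. Also, adding a column to $I$ increases $\rho(I)$ by at most two.

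For the lower bound, suppose $g_B(G)\ge12r+9$ with $r\ge1$, and take $12r+9$ rows of a window with $\rho(I)\in\{r,r+1\}$. Follow the proof of Lemma~\ref{lem-lower}. Two whole rows on opposite sides give rank at least $r$. Otherwise we find a matrix that has rank $4r+3$ in $\PPP^\alpha$, as $\alpha$ has no letter $1$. The bonds reduce this rank by at most $3(r+1)$.

For the upper bound, put $k=g_B(G)+2$. Choose successive windows with $\rho\in\{k,k+1\}$, and a last window with $\rho<k$. Apply Lemma~\ref{lem-order} in $\PPP^\alpha$, with $2k+2$ in place of $k$, and let $Y$ and $J$ be as there. Each set in part (b) lies in one column, so its vertices remain similar when the bonds are added.

The class of any other vertex of $Y$ is determined by its row of the matrix $B[\le\max J,\ge\min J]$. If $B[J,J]$ has $d$ distinct rows, this gives at most $M+Md$ classes. Now $B[J,J]$ has rank at most $s=6(k+1)+2M$, so its rows are determined by their entries in at most $s$ columns. The indices of these columns cut the rest of $J$ into at most $s+1$ intervals, and within each interval there are at most $M^2$ possibilities for these entries. Hence $d\le s+(s+1)M^2$, which is linear in $k$.
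\end{proof}

\section{The minimal classes}\label{sec-minimal}

\subsection{Embedding one grid in another}

Let $\overline u$ be obtained from $u$ by exchanging the letters $2$ and $3$. The \emph{variants} of a finite word $u$ are $u$, $\overline u$ and their reversals. They form the orbit of $u$ under a group of four symmetries. Reflecting a rectangle horizontally or vertically shows that variants define the same class.

A word is \emph{folded} if it begins with $0^a\,x\overline x\,0^{a+1}$ for some chain letter $x$ and some $a\ge0$. Thus $\alpha^\flat$ is obtained from a folded word $\alpha$ by deleting $0^ax$, and it is never folded itself.

\begin{lemma}\label{lem-fold}
For every $\alpha$, we have $\GGG^\alpha=\GGG^{\alpha^\flat}$.
\end{lemma}

\begin{proof}
Suppose $\alpha=0^ax\,\alpha^\flat$ is folded. It suffices to embed $\PPP^\alpha$ in $\PPP^{\alpha^\flat}$. Put $\varepsilon=1$ if $x=3$ and $\varepsilon=-1$ if $x=2$, and map
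\[v_{i,a+1+j}\mapsto v_{2i,j}\quad(j\ge1),\qquad v_{i,a+1-j}\mapsto v_{2i+\varepsilon,\,2+j}\quad(0\le j\le a).\]
The choice of $\varepsilon$ preserves the link of type $x$. The odd rows are used only in columns $2,\dots,a+2$. Links $2,\dots,a+2$ of $\PPP^{\alpha^\flat}$ have type $0$, so there are no further edges between the odd and even rows of the image.
\end{proof}

Apart from reflections, folding is the only obstacle to reading a word from its rectangles.

\begin{lemma}\label{lem-rigid}
Let $w=uy$ be a finite word that is not folded, where $y$ is a non-zero letter. There is an $m$ such that, for every finite or infinite word $\beta$ with $H^w(m)\in\GGG^\beta$, some variant of $u$ is a factor of $\beta$.
\end{lemma}

\begin{proof}
Let $H^w(m)$ have $n$ columns. For $m\ge3$ its diameter is at most $2n$, so an embedding in $\PPP^\beta$ uses at most $2n+1$ columns. If $m$ is large, we can therefore keep $\max\{n,3\}$ rows and assume that vertex $(t,j)$ is sent to row $r_t(j)$ of a column $f(j)$ that does not depend on $t$. Clearly $|f(j+1)-f(j)|=1$.

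With three or more rows, a link of type $0$ or $1$ embeds only in a link of the same type, and then $r_t(j)=r_t(j+1)$. A chain link embeds only in a chain link. As its neighbourhoods are strictly nested, $r_t(j)$ and $r_t(j+1)$ are then monotone in $t$, in the same direction. Hence we may assume that every $r_t(j)$ increases with $t$: renumber the rows if $w$ has no chain letter, and otherwise replace $\beta$ by $\overline\beta$ if necessary.

It follows that link $j$ is sent to a link of type $w_j$ if $f$ steps right, and of type $\overline{w_j}$ if $f$ steps left. Also $r_t(j)<r_{t+1}(l)$ whenever $|j-l|=1$, and so $r_1(j)<r_n(l)$ for all $j$ and $l$. Consequently:
\begin{quote}
$(*)$ If the columns $f(j)$ and $f(l)$ form a non-zero link, then there is an edge between columns $j$ and $l$ of the rectangle, so $|j-l|=1$.
\end{quote}

It remains to show that $f$ is monotone on $[n-1]$. Suppose it turns at $j$, where $2\le j\le n-2$. By symmetry, say $f(j)=p+1$ and $f(j\pm1)=p$. Both letters at a turn are chain letters, since otherwise two vertices would have the same image. So $w_{j-1}w_j=x\overline x$ for a chain letter $x$. By $(*)$, there is no turn at $j-1$ or $j+1$.

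Let $0^a$ and $0^b$ be the maximal runs of zeros immediately before and after $x\overline x$. The second run is followed by a non-zero letter. Since there is no turn beside a zero,
\[f(j-1-i)=p-i\quad(0\le i\le a),\qquad f(j+1+i)=p-i\quad(0\le i\le b+1).\]
Columns $p-b-1$ and $p-b$ form a non-zero link, so $(*)$ gives $a<b$. If the first run were preceded by a non-zero letter, the same argument would give $b<a$. So $w$ begins with $0^ax\overline x\,0^{a+1}$, a contradiction.
\end{proof}

Applying Lemma~\ref{lem-rigid} to the prefixes of $\alpha^\flat$, and using Lemma~\ref{lem-fold}, we obtain the inclusions between the classes.

\begin{cor}\label{cor-inclusion}
If $\alpha$ has infinite weight, then $\GGG^\alpha\subseteq\GGG^\beta$ if and only if every factor of $\alpha^\flat$ has a variant that is a factor of $\beta$.
\end{cor}

\subsection{Characterising minimality}

\begin{lemma}\label{lem-variant}
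Let $\gamma$ have infinite weight. Suppose that, for each factor $u$, every factor of sufficiently large weight contains a variant of $u$. Then $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $S$ be the set of variants of $u$ that occur in $\gamma$, and let $v$ be a factor containing all of them. A factor of sufficiently large weight contains $\sigma(v)$ for one of the four symmetries $\sigma$, and so contains every word of $\sigma(S)$. Then $\sigma(S)\subseteq S$. As these sets have the same size they are equal, so the factor contains $u$.
\end{proof}

\begin{thm}\label{thm-minimal}
A hereditary class $\CCC\subseteq\bigcup_\alpha\GGG^\alpha$ is minimal if and only if $\CCC=\GGG^\gamma$ for some $\gamma\in\Gamma$. The class $\GGG^\alpha$ is minimal if and only if $\alpha^\flat\in\Gamma$.
\end{thm}

\begin{proof}
Both conditions are sufficient, by Corollary~\ref{cor-grid} and Lemma~\ref{lem-fold}.

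Let $\CCC$ be minimal. Then each graph of $\CCC$ is contained in all graphs of $\CCC$ of sufficiently large clique-width. Let $L$ be the set of finite words $w$ with $\GGG^w\subseteq\CCC$. It is closed under taking factors and variants.

By Theorem~\ref{thm-grid}, for each $k\ge3$ the class $\CCC$ includes a rectangle $F_k=H^{u_k}(k)$ with $|u_k|_1=k$. For fixed $k$, the connected graph $F_k$ embeds in $F_l$ for all large $l$, using at most $|V(F_k)|$ consecutive columns. Hence $F_k\in\GGG^w$ for some word $w$ that is a factor of infinitely many $u_l$, and this word lies in $L$. By Corollary~\ref{cor-grid}(a), the weights of the words in $L$ are therefore unbounded.

Let $L'$ be the set of words $u$ such that every word of $L$ of sufficiently large weight contains a variant of $u$. Then $L'\subseteq L$, and $L'$ is closed under factors and variants. If $w=uy\in L$ and $m$ are as in Lemma~\ref{lem-rigid}, then $H^w(m)\in\GGG^v$ for all $v\in L$ of large weight, so $u\in L'$. Every non-zero word of $L$ can be trimmed to such a $w$ at the cost of at most one non-zero letter. So the weights in $L'$ are unbounded too.

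Each $u\in L'$ is a prefix of a word of greater weight in $L'$. Indeed, a word of $L'$ of large weight contains a variant of $u$ strictly between its first and last non-zero letters, so one of its variants contains $u$ with a non-zero letter somewhere after it. Repeating this extension gives a word $\gamma$ of infinite weight whose factors all lie in $L'$. Lemma~\ref{lem-variant} shows that $\gamma\in\Gamma$. Since $\GGG^\gamma\subseteq\CCC$ has unbounded clique-width, it equals $\CCC$.

Finally, suppose $\GGG^\alpha$ is minimal. Then $\alpha$ has infinite weight, and $\GGG^\alpha=\GGG^\gamma$ with $\gamma\in\Gamma$. By Corollary~\ref{cor-inclusion}, every factor of $\alpha^\flat$ is a variant of a factor of $\gamma$. So $\alpha^\flat$ satisfies the hypothesis of Lemma~\ref{lem-variant}, and lies in $\Gamma$.
\end{proof}

\section{Transductions between the graph classes}\label{sec-trans}

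Let $\alpha$ and $\beta$ be infinite words and $c$ a positive integer. A \emph{$c$-simulation} of $\alpha_1\cdots\alpha_n$ in $\beta$ is a map $f:[n]\to\NN$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item $|f(j+1)-f(j)|\le c$ for all $j<n$.
\item If $\alpha_j$ is a chain letter, then so is $\beta_{f(j)}$. There are at most $c$ indices $j$ with $\alpha_j=1$ and $\beta_{f(j)}=0$.
\item $f$ is at most $c$-to-one on $\{j:\alpha_j\ne0\}$.
\item $f$ is at most $c$-to-one on every interval $I\subseteq[n]$ such that $\beta_{f(j)}\in\{0,1\}$ for all $j\in I$.
\end{enumerate}
Informally, $f$ lays a row of $\PPP^\alpha$ along $\PPP^\beta$. Condition (S4) reflects the fact that it can move on to a fresh row only at a chain link.

\begin{thm}\label{thm-trans}
For all infinite words $\alpha$ and $\beta$, we have $\GGG^\alpha\sqsubseteq\GGG^\beta$ if and only if there is a $c$ such that every prefix of $\alpha$ has a $c$-simulation in $\beta$.
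\end{thm}

We prove the two directions in turn. To keep the two grids apart, we call the column indices of $\PPP^\beta$ \emph{positions}.

\subsection{From simulations to a transduction}

\begin{lemma}\label{lem-sufficient}
For each $c$ there is a transduction $\TT$ such that, if $\alpha_1\cdots\alpha_n$ has a $c$-simulation in $\beta$, then $H^{\alpha_1\cdots\alpha_{n-1}}(m)\in\TT(\GGG^\beta)$ for all $m$.
\end{lemma}

\begin{proof}
Take $H^{\beta_1\cdots\beta_N}(N)$ for a large $N$, and colour each vertex at position $p$ by $\beta_p$ and by $p$ modulo $3$. The set $N^+(x)$ of neighbours of $x$ in the next column is then definable. So is the following structure on the first $N$ columns.

Two vertices at non-zero positions are at the same position exactly when their sets $N^+$ meet. At a position with a chain letter, the order of the rows is given by inclusion of these sets. The next vertex in the row of $x$ is
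\begin{enumerate}[(i)]
\item for the letter $0$, the only member of $N^+(x)$;
\item for the letter $1$, the only vertex outside $N^+(x)$ that lies in $N^+(x')$ for some $x'$ at the same position;
\item for a chain letter, the only member of $N^+(x)$ that lies in no strictly smaller set $N^+(x')$.
\end{enumerate}
Thus we can define the graph $\Sigma$ that joins consecutive vertices of each row, and consecutive vertices of each column that has a chain letter. It has maximum degree at most four.

Let $f$ be the simulation, and let $h(j)$ be the number of $l\le j$ for which $\beta_{f(l)}$ is a chain letter. For $t\in[m]$ and $j\in[n]$, represent vertex $(t,j)$ of the required rectangle by a clone $x_{t,j}$ of the vertex in row $t(n+1)+h(j)$ at position $f(j)$. By (S4), no vertex is used more than $c$ times, so with $c$ copies we can make these clones distinct.

The vertices underlying $x_{t,j}$ and $x_{t,j+1}$ are at distance at most $c+1$ in $\Sigma$, by (S1). With a number of colours depending only on $c$, give distinct colours to any two clones whose underlying vertices are at distance at most $2c+2$ in $\Sigma$. Mark $x_{t,j}$ also with the colour of $x_{t,j+1}$. This makes the map $s:x_{t,j}\mapsto x_{t,j+1}$ definable.

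Finally, mark $x_{t,j}$ with $\alpha_j$ and, if $\alpha_j\ne0$, with a tag depending only on $j$. The exceptional indices in (S2) receive private tags, and other indices with the same image receive distinct tags. By (S2) and (S3), $2c$ tags suffice. For $x=x_{t,j}$ with $\alpha_j\ne0$, we can now define the set $\{x_{t',j}:t'\in[m]\}$: its members have the same tag as $x$ and, unless the tag is private, the same position. If $\alpha_j$ is a chain letter, then (S2) lets us define its order as well. Join $x_{t,j}$ to $s(x_{t',j})$ when $t=t'$, $t\ne t'$, $t\le t'$ or $t\ge t'$, as $\alpha_j$ dictates.
\end{proof}

\subsection{From a transduction to simulations}

\begin{lemma}\label{lem-necessary}
For each transduction $\TT$ there is a $c$ such that, if $\GGG^\alpha\subseteq\TT(\GGG^\beta)$, then every prefix of $\alpha$ has a $c$-simulation in $\beta$.
\end{lemma}

\begin{proof}
Let $\TT$ use $\kappa$ copies and the formula $\varphi$, and take $r$ and $q$ from Lemma~\ref{lem-local}. Fix $n$, and let $H=H^{\alpha_1\cdots\alpha_n}(m)$, where $m$ is very large in terms of $n$ and $\TT$. Suppose that $\varphi$ defines $H$ on vertices $x_{t,j}$ of $\widehat G$, where $G$ is embedded in $\PPP^\beta$. Each vertex of $\widehat G$ inherits a position and a \emph{host row} from this embedding. Distances are measured in $\widehat G$, and two vertices are \emph{close} if their distance is at most $r$. Positions change by at most one along an edge.

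We will discard rows of $H$ several times by the pigeonhole principle, renumbering those that remain. The number of cases always depends only on $n$ and $\TT$, so $m$ stays as large as we wish. To begin, assume that $\tau(x_{t,j})=\tau_j$ does not depend on $t$.

\medskip\noindent\emph{Step 1: consecutive vertices are near each other.}
By Lemma~\ref{lem-local}(b), in each link of $H$ either all edges or all non-edges are close pairs. So the relation `$x_{s,j}$ is close to $x_{t,j+1}$' includes one of the relations $s=t$, $s<t$ and $s>t$. It follows that $x_{t,j}$ and $x_{t,j+1}$ are at distance at most $3r$ whenever $1<t<m$. For the relation $s<t$, for example, use the sequence $x_{t,j},x_{m,j+1},x_{1,j},x_{t,j+1}$.

\medskip\noindent\emph{Step 2: all rows use the same positions.}
Call $j\in[n]$ \emph{anchored} if the vertices $x_{t,j}$ with $1<t<m$ are all close to one vertex. If $\alpha_j$ is a chain letter, then one of $x_{1,j+1}$ and $x_{m,j+1}$ is adjacent in $H$ to all these vertices and the other to none, so $j$ is anchored.

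Suppose $j<l$, $\alpha_j=\alpha_l=1$ and $\tau_j=\tau_l$. In $H$, the vertex $x_{1,l+1}$ is adjacent to every $x_{t,l}$ with $t>1$ and to no $x_{t,j}$. By Lemma~\ref{lem-local}(b), one of $j$ and $l$ is anchored. Hence at most $q$ indices with $\alpha_j=1$ are not anchored.

If no index is anchored, then the identity is a $q$-simulation and we are done. Otherwise, discard the first and last rows. By Step~1, the remaining vertices lie in a ball of radius $r+3rn$. So we may assume that $x_{t,j}$ has a position $f_0(j)$ independent of $t$. Note that $|f_0(j+1)-f_0(j)|\le3r$.

Let $J$ be the interval of positions from $\min f_0-r$ to $\max f_0+r$. The \emph{profile} of a host row records which of its vertices with positions in $J$ belong to $G$, and the colours of their clones. We may assume that the profile of the host row of $x_{t,j}$, and the copy of $G$ in which $x_{t,j}$ lies, are also independent of $t$.

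\medskip\noindent\emph{Step 3: if $j$ is anchored, then $\beta$ has a non-zero letter within $2r$ of $f_0(j)$.}
Otherwise the ball of radius $2r$ about $x_{1,j}$ lies in one host row, and has at most $\kappa(4r+1)$ vertices. But it includes all $m$ vertices $x_{t,j}$.

\medskip\noindent\emph{Step 4: if $\beta$ has no chain letter within $4r$ of $f_0(j)$, then $\alpha_j\in\{0,1\}$, and $x_{t,j}$ and $x_{t,j+1}$ share a host row for every $t$.}
Let $U$ be the set of vertices with positions within $r$ of $f_0(j)$ or $f_0(j+1)$. All links inside $U$ have type $0$ or $1$. So every permutation of the host rows that preserves profiles gives an automorphism of $\widehat G[U]$. By Lemma~\ref{lem-local}(a), the adjacency of $x_{s,j}$ and $x_{t,j+1}$ in $H$ therefore depends only on whether they share a host row.

Thus, in link $j$ of $H$, sharing a host row is the same as adjacency or the same as non-adjacency. As a relation between $s$ and $t$, it is one of $=$, $\ne$, $\le$, $\ge$, $<$ and $>$. But sharing a host row defines a disjoint union of complete bipartite graphs, and for $m\ge3$ only the first of these six relations does so.

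\medskip\noindent\emph{Step 5: few non-zero letters are sent to one position.}
Cut $\widehat G$ between two consecutive host rows, leaving at least $m/2-\kappa$ of the vertices $x_{t,1}$ on each side. Fix a position $p$, and let $U$ be the set of vertices with positions within $4r$ of $p$. Vertices above the cut that have the same position and lie in the same copy of $G$ have the same neighbours below it. So the upper side of $\widehat G[U]$ has at most $\kappa(8r+1)$ similarity classes. By Lemma~\ref{lem-local}(a) and (c), there is a $K$ depending only on $\TT$ such that, for every $p$:
\begin{quote}
$(\dagger)$ Among the vertices of $H$ with positions within $3r$ of $p$, the adjacency matrix of $H$ across the cut has rank at most $K$.
\end{quote}

By $(\dagger)$ and Observation~\ref{obs-rank}(a), for each $j$ the cut separates at most $2(K+1)$ of the pairs $x_{t,j},x_{t,j+1}$. So at most $2(K+1)n$ rows of $H$ meet both sides, and each side includes a whole row of $H$. Apply $(\dagger)$ and Observation~\ref{obs-rank}(b) to these two rows. We find that, for every $p$, at most $2K$ indices $j$ have $\alpha_j\ne0$ and $f_0(j)=p$.

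\medskip\noindent\emph{Step 6: the simulation.}
For $j\in[n]$, choose a position $f(j)$ within $4r$ of $f_0(j)$. Choose one with a chain letter if possible, and failing that one with the letter $1$ if possible. Then (S1) holds with constant $11r$. By Steps~2, 3 and~4, (S2) holds with constant $q$. By Step~5, (S3) holds with constant $2K(8r+1)$.

If $I$ is an interval as in (S4), then Step~4 applies to every $j\in I$. So the vertices $x_{1,j}$ with $j\in I$ share a host row, and $f_0$ is at most $\kappa$-to-one on $I$. Hence (S4) holds with constant $\kappa(8r+1)$. None of these constants depends on $n$.
\end{proof}

Lemmas~\ref{lem-sufficient} and~\ref{lem-necessary} prove Theorem~\ref{thm-trans}. As a first consequence, the almost periodic words (those in which every factor recurs with bounded gaps) give very little variety.

\begin{cor}\label{cor-two}
Up to transductions in both directions, the non-zero almost periodic words define exactly two classes: $\GGG^{222\cdots}$ if the word has a chain letter, and $\GGG^{111\cdots}$ otherwise.
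\end{cor}

\begin{proof}
If $\beta$ is almost periodic and has a chain letter, then sending $j$ to the position of its $j$-th chain letter simulates the prefixes of every word, with a fixed constant. Similarly, every word over $\{0,1\}$ is simulated in every non-zero almost periodic word. The two cases are inequivalent by (S2).
\end{proof}

\section{Universality of the minimal classes}\label{sec-universal}

We now turn to words of $\Gamma$ that are not almost periodic, and store information in the lengths of their runs of zeros. Let $\Omega$ be the set of integer sequences $a=(a_1,a_2,\dots)$ with $0\le a_j\le j$. For $a\in\Omega$, put
\[\ell_j=2^{j^2+a_j},\qquad w_0=2,\qquad w_j=(w_{j-1}0^{\ell_j})^j\,w_{j-1}\quad(j\ge1).\]
The numbers $\ell_j$ are increasing, and $w_j$ has weight $(j+1)!$. Let $\gamma_a$ be the infinite word that has every $w_j$ as a prefix.

For each $j$, the word $\gamma_a$ consists of copies of $w_j$ separated by runs of at least $\ell_{j+1}$ zeros. Every factor of weight $2(j+1)!$ therefore contains $w_j$. Hence $\gamma_a\in\Gamma$, and $\GGG^{\gamma_a}$ is minimal.

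\begin{lemma}\label{lem-sequences}
For $a,a'\in\Omega$, we have $\GGG^{\gamma_a}\sqsubseteq\GGG^{\gamma_{a'}}$ if and only if the differences $a'_j-a_j$ are bounded above.
\end{lemma}

\begin{proof}
We use Theorem~\ref{thm-trans}, and write $\ell'_j$ and $w'_j$ for the objects defined by $a'$.

Suppose $a'_j\le a_j+d$ for all $j$, where $d\ge0$, and put $c=2^d$. For each $i$, send the $i$-th letter $2$ of $\gamma_a$ to the $i$-th letter $2$ of $\gamma_{a'}$, at position $p$ say. These letters are followed by runs of $\ell_j$ and $\ell'_j$ zeros respectively, for the same $j$, and $\ell'_j\le c\ell_j$. Send the $s$-th zero of the first run to position $p+\min\{cs,\ell'_j+1\}$. This map has steps of size at most $c$, is injective on the letters $2$, and visits each zero of $\gamma_{a'}$ at most once. So it is a $c$-simulation on every prefix.

Conversely, suppose every prefix has a $c$-simulation but the differences are not bounded above. Choose $j\ge c$ with $\ell'_j>c(\ell_j+1)$, and consider a $c$-simulation of $w_j$. By (S1) and (S2), successive letters $2$ are sent to letters $2$ at distance at most $c(\ell_j+1)$. So all of them are sent into a single copy of $w'_{j-1}$. By (S3), $(j+1)!\le c\cdot j!$, contrary to $j\ge c$.
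\end{proof}

It remains to encode arbitrary graph classes by sequences. The method resembles Rosendal's use of sequences compared up to an additive constant to obtain universal $K_\sigma$ relations~\cite{rosendal}.

\begin{thm}\label{thm-universal}
There is a map $\CCC\mapsto\gamma(\CCC)$, from classes of finite graphs to words of $\Gamma$ over $\{0,2\}$, such that $\CCC\sqsubseteq\DDD$ if and only if $\GGG^{\gamma(\CCC)}\sqsubseteq\GGG^{\gamma(\DDD)}$. Moreover, there are continuum many minimal classes that are pairwise incomparable under $\sqsubseteq$.
\end{thm}

\begin{proof}
Up to renaming colours there are countably many transductions. Using compositions and unions, we can therefore choose transductions $\TT_0,\TT_1,\dots$ such that $G\in\TT_n(G)$ and $\TT_n(\TT_n(G))\subseteq\TT_{n+1}(G)$ for all $n$ and $G$, and such that for every transduction $\TT$ there is an $n$ with $\TT(G)\subseteq\TT_n(G)$ for all $G$.

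For a class $\CCC$, let $h_\CCC(G)$ be the least $n$ with $G\in\TT_n(\CCC)$, or $\infty$ if there is none. Let $G_1,G_2,\dots$ list every finite graph infinitely often. Define $a^\CCC\in\Omega$ by
\[a^\CCC_j=\min\{h_\CCC(G_j),j\},\]
and put $\gamma(\CCC)=\gamma_{a^\CCC}$.

If $\CCC\sqsubseteq\DDD$, then $\CCC\subseteq\TT_d(\DDD)$ for some $d$. Hence $\TT_n(\CCC)\subseteq\TT_{n+d+1}(\DDD)$ for all $n$, and so $a^\DDD_j\le a^\CCC_j+d+1$ for all $j$.

Conversely, suppose $a^\DDD_j\le a^\CCC_j+d$ for all $j$, where $d\ge0$. Given $G\in\CCC$, choose $j>d$ with $G_j=G$. Then $a^\CCC_j=0$, so $\min\{h_\DDD(G),j\}\le d$, and thus $G\in\TT_d(\DDD)$. So $\CCC\sqsubseteq\DDD$. The first statement now follows from Lemma~\ref{lem-sequences}.

For the second, take continuum many infinite subsets of $\NN$ with pairwise finite intersections. For each such set $S$, let $a_j=j$ if $j\in S$ and $a_j=0$ otherwise. By Lemma~\ref{lem-sequences}, the resulting minimal classes are pairwise incomparable.
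\end{proof}

\section{Concluding remarks}

\paragraph{Binary words}
The words in Theorem~\ref{thm-universal} use a chain letter, which allows a long run of zeros to be simulated in a short one. Over $\{0,1\}$ this is obstructed by (S4). Theorem~\ref{thm-trans} still describes the quasi-order on these classes, but we do not know whether it is universal.

\paragraph{Bonds}
Some restriction on the bonds is needed in Theorem~\ref{thm-bonds}. Without one, a single row can contain every planar square grid. These have unbounded clique-width, while their bounded degree keeps $g_B$ bounded. It would be interesting to extend Theorem~\ref{thm-trans} to grids with bonds. Our proof does not apply directly, because columns that are far apart in such a grid may be close in the graph.

\end{document}
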